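\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sla}[1]{{\not\!#1}}
\newcommand{\ks}{\sla{k}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\smallskip\noindent}

\begin{document}

\begin{center}
{\Large\bf Nonlinear supergravity solutions for polarized\\[2mm]
D-particles and their unbroken supersymmetries}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the nonlinear supergravity fields of a D0-brane in an arbitrary
polarization state. Millar, Taylor and Van Raamsdonk found the leading
multipole moments of these states and expected each state to have an
exact solution with 16 supersymmetries. We give the long range fields in
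closed form to all orders in the worldvolume fermions, and prove that for
every state they extend to an exact solution outside a finite radius. The
Killing spinors of this solution are determined by a linear algebraic
condition on the state. The expected amount of supersymmetry is never
realized for a pure state: any solution with the multipole moments of a
pure state preserves at most four supersymmetries. This bound is attained
by a solution which we write in terms of a single Monge--Amp\`ere
potential. Of the 256 spin and dipole eigenstates, 32 preserve four
supersymmetries, 64 preserve two and 160 preserve none. We also show that
the static potential between two D0-branes vanishes when their fields
share a Killing spinor, but need not vanish when their polarizations are
equal.
\end{abstract}

\section{Introduction}

The D0-brane of type IIA string theory has 256 polarization states, which
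are those of the eleven-dimensional supergraviton. They arise by
quantizing 16 worldvolume fermions,
$\{\theta_\alpha,\theta_\beta\}=\delta_{\alpha\beta}$. The familiar
spherically symmetric solution of supergravity carries no information
about the polarization. This information appears in the superpartners of
the solution \cite{ae}, whose fields are operators built from $\theta$
and acquire classical values when a state is specified \cite{bktw}.

The spin and magnetic moment of the D0-brane were found in \cite{dlr},
and its dipole and quadrupole couplings in \cite{mss}. Millar, Taylor and
Van Raamsdonk \cite{mtv} organized the couplings in terms of the
operators
\be
J^{ij}=-\frac i4\,\theta\gamma^{ij}\theta ,\qquad
D^{ijk}=\frac i4\,\theta\gamma^{ijk}\theta ,
\ee
and classified the states by their eigenvalues. They also found terms
with six and eight fermions, with two coefficients undetermined, and left
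open the existence of terms with up to sixteen. They proposed that the
long range fields of every state belong to an exact solution preserving
16 supersymmetries, and posed the problem of finding these solutions.

Later work has concerned the linear couplings and the lowest orders in
$\theta$. Brecher and Chamblin \cite{bc} derived the superpartners from
eleven dimensions to order $\theta^2$. Van Raamsdonk \cite{vr} showed how
supersymmetry generates the Matrix theory currents recursively, in the
spirit of the vertex operator constructions of \cite{ggk,dnp}. Metsaev
\cite{metsaev} gave the linearized superparticle vertices in light-cone
superspace. To our knowledge, the proposal of \cite{mtv} about exact
solutions has not been settled.

In this paper we settle it in the region outside the source. By a
{\em state} we mean a density matrix commuting with $(-1)^F$. A
{\em pure state} is a bosonic or a fermionic vector. We say that a
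classical solution {\em carries} a state if it agrees with the
expectation value of the linear field up to terms $o(r^{-11})$, with the
corresponding falloff for two derivatives. Since nonlinear effects begin
at order $r^{-14}$, this just says that the solution has the multipole
moments of the state. Our results are the following.
\begin{enumerate}
\item Every state is carried by an exact stationary solution, given by a
series which converges outside a finite radius.
\item The Killing spinors of this solution are in one-to-one
correspondence with the solutions of the linear condition (\ref{crit}).
No solution carrying the same state has more.
\item For a pure state there are at most four Killing spinors, and four
can occur. For a mixed state there are sixteen only if all moments beyond
the monopole vanish.
\end{enumerate}
Thus the exact solutions anticipated in \cite{mtv} exist, but they do not
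have the anticipated supersymmetry.

The paper is organized as follows. In section 2 we obtain the linear
fields to all orders in $\theta$. In section 3 we construct the nonlinear
solutions and their Killing spinors. In section 4 we prove the bound of
four, count the supersymmetries of the eigenstates of \cite{mtv}, and
give an explicit solution attaining the bound. Section 5 concerns static
forces, and section 6 contains a discussion. Some spinor identities and
the verification of the explicit solution are in the appendices.

\section{D0-background couplings to all orders}

We work in eleven dimensions, with $u=t-x^{10}$ and $v=t+x^{10}$. All
fields are independent of $u$ and $v$, so they reduce directly to type
IIA. The unpolarized D0-brane, of mass $m_0=1/(g_s\sqrt{\alpha'})$, is
\be
ds^2=-du\,dv+dx^idx^i+f\,du^2,\qquad
f=\frac{60\pi^3g_s(\alpha')^{7/2}}{r^7},\qquad i=1,\dots,9 .
\ee
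A multipole field has the form $P(\partial)f$ with $P$ a polynomial.
Since $f$ is harmonic, the field is determined by the values of $P(ik)$
on complex null vectors $k\in\mathbb C^9$. These values are the
three-point amplitudes for the emission of a supergravity quantum of
momentum $k$.

\subsection{Constraints from supersymmetry}

Fix a null vector $k\ne0$ and define
\[
L_k=\ker\ks={\rm im}\,\ks\subset\mathbb C^{16},\qquad
V_k=k^\perp/\mathbb Ck .
\]
These spaces have dimensions 8 and 7. Any two spinors in $L_k$ are
orthogonal. Hence the operators $\theta(\chi)=\chi_\alpha\theta_\alpha$
with $\chi\in L_k$ anticommute exactly.

On a D0-brane of transverse momentum $p$, the broken and unbroken
supercharges are $\sqrt{m_0}\,\theta$ and $\sla{p}\,\theta/\sqrt{m_0}$.
On the emitted quantum we call them ${\sf q}$ and ${\sf Q}$. Their only
nonzero anticommutator is
$\{{\sf Q}_\alpha,{\sf q}_\beta\}=\ks_{\alpha\beta}$, and their
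contractions with spinors in $L_k$ vanish on the massless multiplet. The
rest are eight creation and eight annihilation operators. The 256
polarizations of the quantum may therefore be identified with the
exterior forms on $L_k$. In this description ${\sf q}(\eta)$ is the wedge
product with the linear function $\chi\mapsto\eta\cdot\chi$, and
${\sf Q}(\epsilon)$ is the contraction $\iota_{\ks\epsilon}$. The
zero-form is the polarization $du^2$. A $p$-form has weight $2-p/2$ under
boosts in the $(u,v)$ plane.

Let $\Phi$ be the operator valued amplitude, with the D0-brane momentum
changing from $k/2$ to $-k/2$. Conservation of the supercharges gives
\[
{\sf q}\,\Phi=-\sqrt{m_0}\,[\theta,\Phi],\qquad
{\sf Q}\,\Phi=\frac1{2\sqrt{m_0}}\{\ks\theta,\Phi\} .
\]
On antisymmetrized products of $\theta$'s, the commutator is
$\partial/\partial\theta$ and the anticommutator is multiplication by
$2\theta$. The first equation gives
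$\Phi=\exp(-\theta{\sf q}/\sqrt{m_0})\,\Phi_0$. The second then reduces
to ${\sf Q}\Phi_0=0$, so $\Phi_0$ is a zero-form. Rotational invariance
and the value of the mass give $\Phi_0=f\,du^2$. This is the superpartner
prescription of \cite{ae,dlr,mtv}.

For a given state, define forms on $\mathbb C^{16}$ by
\[
\omega_p(\chi_1,\dots,\chi_p)=
\vev{\theta(\chi_{[1})\cdots\theta(\chi_{p]})},\qquad
\omega=\sum_{p\ \rm even}\omega_p .
\]
Taking the expectation value of $\Phi$, we find that
\be
\label{dict}
\mbox{the $2^\ell$-pole field is}\quad
(-m_0)^{-\ell}\;\omega_{2\ell}\big|_{L_k}\; f .
\ee
Since $L_k$ has dimension 8, the expansion stops at $\ell=4$. Couplings
with more than eight fermions contribute nothing to the long range
fields.

\subsection{Results for the long range fields}

Define
\[
K_i=-\frac1{m_0}J^{ij}\partial_j,\qquad
M_{ij}=\frac1{2m_0}D^{ijl}\partial_l,\qquad K^2=K_iK_i .
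\]
The dipole fields of \cite{mtv,bc} are $h_{ui}=\frac12K_if$ and
$C_{uij}=M_{ij}f$, where the sign of $C$ is a choice of orientation. By
boost weight, these components and $h_{uu}=f$ receive no other
contributions.

The remaining components follow from Lorentz invariance. For $b\cdot k=0$
consider the null rotation which fixes $\partial_v$ and acts by
\[
\partial_u\mapsto e=\partial_u+b^i\partial_i+b^2\partial_v,\qquad
a\mapsto\hat a=a+2(a\cdot b)\,\partial_v
\]
on transverse vectors $a$. It fixes $k$ and both D0-brane momenta
$2m_0\partial_v\pm k/2$. On a state of transverse momentum $p$ it is the
little group element $\exp(ib_ip_jJ^{ij}/m_0)$, as one sees by applying
it to the light-cone polarization vectors
$a+(a\cdot p/m_0)\partial_u$. The initial and final states therefore each
contribute a factor $\exp(b\cdot K/2)$. These factors commute with
$\Phi$, because all are even functions of $\ks\theta$. For
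$a_1,a_2,b\in V_k$ we obtain
\be
\label{gen}
h(e,e)=e^{b\cdot K}f,\qquad
C(e,\hat a_1,\hat a_2)=e^{b\cdot K}M(a_1,a_2)f .
\ee
Exponentials of this kind are familiar from the amplitudes of spinning
black holes \cite{gov,ccht}.

To extract components we expand (\ref{gen}) in $b$ and take traces over
$V_k$. At order $b^2$ the first equation reads
$h_{ij}b^ib^j+2b^2h_{uv}=\frac12(b\cdot K)^2f$. Physical polarizations
are traceless, so ${\rm tr}_{V_k}h=4h_{uv}$, and hence
$18h_{uv}=\frac12K^2f$. At orders $b^3$ and $b^4$ we apply the
seven-dimensional Laplacian in $b$ once and twice. The traces of the
second equation at orders $b$ and $b^2$ are $12C_{uvi}=K_jM_{ji}f$ and
$3C_{vij}=\frac12K^2M_{ij}f$. In de Donder and Lorenz gauge, the complete
result is
\be
\label{fields}
\begin{array}{lll}
1/r^7: & h_{uu}=f, & \\[2mm]
1/r^8: & h_{ui}=\frac12K_if, & C_{uij}=M_{ij}f,\\[2mm]
1/r^9: & h_{ij}=\left(\frac12K_iK_j-\frac1{18}\delta_{ij}K^2\right)f,\quad
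 & C_{ijk}=K_{[i}M_{jk]}f,\\[2mm]
 & h_{uv}=\frac1{36}K^2f, & C_{uvi}=\frac1{12}K_jM_{ji}f,\\[2mm]
1/r^{10}: & h_{vi}=\frac1{36}K^2K_if, & C_{vij}=\frac16K^2M_{ij}f,\\[2mm]
1/r^{11}: & h_{vv}=\frac1{504}(K^2)^2f. &
\end{array}
\ee
Products are symmetrized; other orderings differ by gauge
transformations. The on-shell information in (\ref{fields}) is in
principle contained in \cite{vr,metsaev}. What we will need is the
explicit form, together with (\ref{dict}).

\section{D0-brane supergravity solutions}

\subsection{Nonlinear solutions}
\label{nonlin}

Let $\Phi=(\bar h,C)$ denote the trace-reversed metric perturbation and
the three-form, and let $\Phi_1$ be the expectation value of
(\ref{fields}). We look for a solution $\Phi=\sum_n\lambda^n\Phi_n$ at
$\lambda=1$. This is the multipolar iteration of \cite{bd}. Convergence
theorems for prescribed moments are known in four-dimensional vacuum
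gravity \cite{bh,acena}. Here there is a short proof, because the fields
decay so rapidly.

We use finite sums of terms $r^{-d}Y_\ell$, where $Y_\ell$ is a spherical
harmonic on $S^8$. Call the smallest value of $d-\ell$ in such a sum its
{\em index}. The index of a product is at least the sum of the indices,
and differentiation does not lower the index. Moreover
\be
\label{lap}
\Delta(r^{-d}Y_\ell)=(d+\ell)(d-\ell-7)\,r^{-d-2}Y_\ell .
\ee
In particular, a harmonic function of index greater than 7 is zero.

\head{The iteration}
We claim that $\Phi_n$ can be chosen divergence free, with index at least
$5n+2$ and with $7n\le d\le11n$. This holds for $n=1$. For $n\ge2$ the
field equations at order $\lambda^n$, in the gauge above, are
\[
\Delta\Phi_n=S_n .
\]
Each term in $S_n$ contains two derivatives and at least two fields of
lower order. Thus $S_n$ has index at least $5n+4$. By (\ref{lap}) there
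is a unique solution with index at least $5n+2$, and its degrees lie in
the stated range.

The Bianchi identities, together with the equations at lower orders,
imply that $S_n$ has zero divergence. The divergence of $\Phi_n$ is
therefore harmonic. Its index is at least 12, so it vanishes. Hence
$\Phi_n$ satisfies the gauge condition and solves the full equations at
order $n$.

\head{Convergence}
Let $\|\cdot\|$ be the Sobolev norm of $H^5(S^8)$, summed over components
and homogeneous parts. Since $5>8/2$, it is submultiplicative up to a
constant and bounds the supremum. On the functions occurring at order
$n$, both $d$ and $\ell$ are $O(n)$. Each derivative therefore increases
the norm by a factor $O(n)$. Inverting $\Delta$ divides it by at least
$35n(n-1)$, which compensates for the two derivatives in $S_n$.

The nonlinear terms are analytic in $\Phi$, so the coefficients of the
monomials of degree $j$ grow at most exponentially with $j$. It follows
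that $x_n=\|\Phi_n\|$ obeys
\[
x_n\le\sum_{j\ge2}c^j\sum_{n_1+\dots+n_j=n}x_{n_1}\cdots x_{n_j}
\]
for a constant $c$ independent of $n$. So $x_n$ is bounded by the $n$-th
Taylor coefficient of the solution of
$X=x_1\lambda+\sum_{j\ge2}(cX)^j$ with $X(0)=0$. This solution is
analytic near $\lambda=0$ by the implicit function theorem.

Thus $|\Phi_n|\le(r_0/r)^{7n}$ for $r\ge1$ and some $r_0$. Derivatives
cost only powers of $n$. For large $r$, the series and all its
derivatives converge in a disk containing $\lambda=1$. The sum is an
exact solution equal to $\Phi_1+O(r^{-14})$, which proves our first
result.

\subsection{Killing spinors}

For a given state, let $\cE\subset\mathbb R^{16}$ be the space of spinors
$\epsilon$ satisfying
\be
\label{crit}
\iota_{\ks\epsilon}\,\omega_p\big|_{L_k}=0
\qquad\mbox{for all null $k$ and $p=2,4,6,8$.}
\ee
We write $\cD_M$ for the supercovariant derivative of appendix B and
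${\cal R}_{MN}=[\cD_M,\cD_N]$ for its curvature.

\head{Necessity}
Consider any solution carrying the state, with a Killing spinor
$\varepsilon$ which may depend on $u$ and $v$. On the slice $u=v=0$ the
connection is $O(r^{-8})$. Integrating along rays and spheres gives
$\varepsilon=\varepsilon_\infty+O(r^{-7})$ with $\varepsilon_\infty$
constant, and $\varepsilon_\infty$ determines $\varepsilon$.

The condition ${\cal R}_{MN}\varepsilon=0$ now gives
${\cal R}^{\rm lin}_{MN}\varepsilon_\infty=o(r^{-13})$, where
${\cal R}^{\rm lin}$ is the linearized curvature of $\Phi_1$. The five
multipoles contribute homogeneous terms of degrees $-9,\dots,-13$, so
each contribution vanishes. But
${\cal R}^{\rm lin}\varepsilon_\infty$ is the supersymmetry variation of
the gravitino field strength. Writing
$\varepsilon_\infty=(\epsilon,\eta)$ and using (\ref{dict}), we get
\[
\big({\sf Q}(\epsilon)+{\sf q}(\eta)\big)\,\omega_p\big|_{L_k}=0
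\]
for each $p$. For $p=0$ this says that $\eta$ is orthogonal to every
$L_k$, so $\eta=0$. The other values of $p$ give (\ref{crit}).

\head{Sufficiency}
Take the solution of section \ref{nonlin} and let
$\varepsilon_0=(\epsilon,0)$ with $\epsilon\in\cE$. We construct a
Killing spinor $\sum_n\lambda^n\varepsilon_n$, with $\varepsilon_n$ of
index at least $5n+2$ for $n\ge1$. Suppose this has been done below order
$n$, so that
\[
\cD_M(\varepsilon_0+\dots+\lambda^{n-1}\varepsilon_{n-1})
=\lambda^n\Psi_M+O(\lambda^{n+1}) .
\]
Then $\Psi_M$ has index at least $5n+2$. We show that its curl
$\Psi_{MN}$ vanishes.

For $n=1$ this is (\ref{crit}). For $n\ge2$ we use the identity
$\Gamma^N{\cal R}_{MN}=0$, which holds on any solution of the field
equations \cite{gp}. At order $\lambda^n$ it gives
$\Gamma^N\Psi_{MN}=0$. Contracting $\partial_{[P}\Psi_{MN]}=0$ with
$\Gamma^P$ then gives $\Gamma^P\partial_P\Psi_{MN}=0$. So $\Psi_{MN}$ is
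harmonic with index at least 12, and it vanishes.

It follows that $\Psi_u$ and $\Psi_v$ are constant, hence zero, and that
$\Psi_i=-\partial_i\varepsilon_n$ with $\varepsilon_n$ decaying. The
gradient of $r^{-d}Y_\ell$ always contains a nonzero term
$r^{-d-1}Y_{\ell+1}$. Hence $\varepsilon_n$ also has index at least
$5n+2$, which completes the induction.

To sum the series, define $\varepsilon(\lambda)$ by parallel transport of
$\varepsilon_0$ inward from infinity along rays. It is analytic in
$\lambda$, and its Taylor coefficients obey the same radial equations and
boundary conditions as the $\varepsilon_n$. So $\cD_M\varepsilon$ is
analytic in $\lambda$ with zero Taylor series, and vanishes.

The solution therefore has exactly $N=\dim\cE$ Killing spinors, which is
our second result. They are independent of $x^{10}$ and survive in type
IIA.

\section{Classification of polarizations by supersymmetry}

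If $N=16$, the spinors $\ks\epsilon$ span $L_k$, and (\ref{crit}) says
that all moments beyond the monopole vanish. This happens for the
maximally mixed state. For pure states there is a much stronger
restriction.

\subsection{Pure states preserve at most four supersymmetries}

Suppose that $\cE$ contains a subspace $E$ of dimension five. We first
show that $\ks$ is injective on $E\otimes\mathbb C$ for generic null $k$.
If $\ks\chi=0$ then $\chi\cdot\chi=0$, so $\chi$ lies on a quadric of
dimension 3 in the projective space of $E\otimes\mathbb C$. For fixed
$\chi$, the solutions of $\ks\chi=0$ form a linear space of null vectors,
of projective dimension at most 3. The exceptional $k$ therefore form a
set of dimension at most 6, while the projective null cone has dimension
7.

A nonzero form on $L_k$ annihilated by five independent vectors has
degree at most three. By continuity in $k$, we conclude that $N\ge5$
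implies
\be
\label{bald}
\omega_4|_{L_k}=\omega_6|_{L_k}=\omega_8|_{L_k}=0
\qquad\mbox{for all null }k .
\ee
We now show that no pure state satisfies (\ref{bald}).

As in \cite{mtv}, a bosonic state is given by a traceless symmetric
tensor $\zeta_{ij}$ and a three-form $A_{ijk}$. A fermionic state is a
vector-spinor $\psi_i$ with $\gamma^i\psi_i=0$. Pick a null vector $n$
with $n\cdot k=1$. Treating $\theta(L_k)$ as creation operators and
$\theta(L_n)$ as annihilation operators identifies the D0-brane states
with the exterior algebra of $L_k$. Up to signs, the invariant bilinear
form on states pairs degrees $p$ and $8-p$ by the wedge product.

In degree $p$, the rotation generator of the $(k,n)$ plane has weight
$2-p/2$. The degree zero part of a boson is therefore proportional to
$k^ik^j\zeta_{ij}$. The degree one part of a fermion is proportional to
$s(k)=\ks\,k^i\psi_i$. Only these parts contribute to the highest
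moments, so
\be
\label{top}
\omega_8|_{L_k}\propto(k^ik^j\bar\zeta_{ij})(k^lk^m\zeta_{lm})
\quad\mbox{(bosons)},\qquad
\omega_6|_{L_k}\propto s'\wedge s\quad\mbox{(fermions)} .
\ee
Here a prime means that the polarization is conjugated while $k$ is held
fixed. The constants of proportionality are nonzero.

\subsubsection{Bosonic states}

The null cone is irreducible, so (\ref{bald}) and (\ref{top}) give
$\zeta=0$. Regard $B=\iota_kA$ and $B'=\iota_k\bar A$ as two-forms, or
antisymmetric matrices, on $V_k$. For generic $k$ they are nonzero and
have the same rank.

On three-forms, $b\cdot K$ is a multiple of
$b\wedge\iota_k-k\wedge\iota_b$. The part of $D^{ijk}$ which maps
three-forms to three-forms is a multiple of
$\epsilon^{ijklmnpqr}A_{pqr}$ \cite{mtv}. Hence, for $a_1,a_2,b\in V_k$,
\begin{align*}
\vev{(b\cdot K)^2}&\propto b^2\,(B',B)-2\,(\iota_bB',\iota_bB),\\
\vev{(b\cdot K)\,M(a_1,a_2)}&\propto a_1\wedge a_2\wedge b\wedge B'\wedge B .
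\end{align*}
Both are quadrupole fields and must vanish. The trace of the first over
$b$ is $3(B',B)$, so we obtain
\be
\label{BB}
BB'+B'B=0,\qquad B\wedge B'=0 .
\ee

These equations imply that the matrices $B^2$ and $B'^2$ are linearly
dependent. To see this, consider the possible ranks.
\begin{itemize}
\item Rank six is impossible, since the wedge product with such a form is
injective on two-forms.
\item For rank two, $B=a\wedge c$ and $B'=a\wedge c'$. Unless
$B'\propto B$, the first equation in (\ref{BB}) gives
$a^2=a\cdot c=a\cdot c'=c\cdot c'=0$. Both squares are then multiples of
$a\otimes a$.
\item For rank four, the second equation forces $B$ and $B'$ to have the
same four-dimensional support. For some $\mu\ne0$, the forms
$\beta_\pm=B\pm\mu B'$ then have rank two and complementary supports. The
first equation gives $\beta_+^2=\beta_-^2$, so both vanish, and
$B^2+\mu^2B'^2=0$.
\end{itemize}

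If $B^2$ is not identically zero, the ratio of $B'^2$ to $B^2$ is thus a
rational function of $k$. Suppose it is not constant. By the division
property of appendix A, $B^2$ is then a polynomial times a regular
symmetric tensor on $V_k$ of degree less than two. By the same appendix,
such a tensor is a multiple of the identity. This contradicts
${\rm rank}\,B^2\le4$.

The ratio is therefore constant, and complex conjugation shows that it is
a phase. By changing the phase of $A$ we can arrange $B^2+B'^2=0$. This
also holds if $B^2$ vanishes identically. With (\ref{BB}) it gives
$(B\pm B')^2=0$.

Taking the real or imaginary part of $A$, we have found a nonzero real
three-form $A_0$ with $(\iota_kA_0)^2=0$ on every $V_k$. Let $x,y,w$ be
real and orthonormal, put $k=x+iy$, and evaluate this symmetric tensor on
$w$. We find that $A_0(x,w,\cdot)$ and $A_0(y,w,\cdot)$ are orthogonal
and of equal length. Hence $|A_0(x,w,\cdot)|$ is the same for all
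orthonormal pairs $x,w$. After rescaling, $A_0$ defines a vector cross
product on $\mathbb R^9$, and so a normed division algebra of dimension
ten. This contradicts Hurwitz's theorem.

\subsubsection{Fermionic states}

Normalize the state by $\sum_i|\psi_i|^2=1$. Write $J^{ij}$ as the sum of
the vector generator and $-\frac i2\gamma^{ij}$. Using
$\gamma^i\psi_i=0$, one finds
$x^jx^l\vev{J^{ij}J^{il}}=3x^2+9|x^j\psi_j|^2$ for real $x$. The
vanishing of the quadrupole $\vev{K^2}$ therefore requires
\be
\label{iso}
{\rm Re}\,\psi_i^\dagger\psi_j=\tfrac19\delta_{ij} .
\ee

By (\ref{top}), $s$ and $s'$ are linearly dependent at every $k$. If
their ratio is not constant, appendix A gives $s=(a\cdot k)\ks\chi$ for a
fixed vector $a$ and spinor $\chi$. Then $\ks\bar\chi$ and $\ks\chi$ are
linearly dependent. Their ratio is constant by the same appendix, so we
may take $\chi$ real. Since $s$ determines $\psi$, we have
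$\psi_i=(a_i-\frac19\gamma_i\sla{a})\chi$, and
\[
k^ik^j\psi_i^\dagger\psi_j=\tfrac79\,|\chi|^2(\bar a\cdot k)(a\cdot k)\ne0 .
\]
This contradicts (\ref{iso}). So the ratio of $s'$ to $s$ is constant,
and after a change of phase $\psi$ is real.

Now define, for $i<j<k<l$,
\[
T_{ijkl}=J^{ij}J^{kl}-J^{ik}J^{jl}+J^{il}J^{jk} .
\]
We show in appendix A that a real state with $\omega_4|_{L_k}=0$ for all
$k$ must satisfy
\be
\label{sumrule}
\sum_{i<j<k<l}\vev{T_{ijkl}}^2=\frac{105}4 .
\ee
On the other hand, the action of $J$ on $\psi$ gives
\[
\vev{T_{ijkl}}=-\tfrac34\,\tau_{ijkl}+U_{ijkl},\qquad
\tau_{ijkl}=\psi_m^T\gamma^{ijkl}\psi_m ,
\]
where $U_{ijkl}$ is a sum of six terms $\pm\psi_i^T\gamma^{kl}\psi_j$,
one for each choice of the pair of vector indices.

By (\ref{iso}), the matrix $\Sigma=\psi_m\psi_m^T$ has
${\rm tr}\,\Sigma=1$ and ${\rm tr}\,\Sigma^2=1/9$. Expanding $\Sigma$ in
gamma matrices gives $1+|\tau|^2\le16/9$.

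A unit two-form $\beta$ on $\mathbb R^9$ has four skew eigenvalues whose
squares sum to one. So $\sum_{k<l}\beta_{kl}\gamma^{kl}$ has operator
norm at most 2, and
\[
\sum_{k<l}(\psi_i^T\gamma^{kl}\psi_j)^2\le4|\psi_i|^2|\psi_j|^2=\frac4{81} .
\]
There are 36 pairs $i<j$, so the Cauchy--Schwarz inequality gives
$|U|^2\le6\cdot36\cdot\frac4{81}=\frac{32}3$. Altogether
\[
\sum_{i<j<k<l}\vev{T_{ijkl}}^2\le
\left(\frac{\sqrt7}4+\sqrt{\frac{32}3}\right)^2<16 ,
\]
in contradiction with (\ref{sumrule}). This completes the proof that
$N\le4$ for every pure state.

\subsection{The $J$ and $D$ eigenstates}
\label{eigen}

The basis of \cite{mtv} diagonalizes $J^{2a-1,2a}$ and $D^{2a-1,2a,9}$
for $a=1,\dots,4$. These operators span a Cartan subalgebra of $SO(16)$,
so each basis state is a Fock vacuum. Wick's theorem gives
$\omega=\exp\omega_2$. It is then enough to impose (\ref{crit}) for
$p=2$, where it reads
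\be
\label{dip}
\ks\,\Omega\,\ks\,\epsilon=0,\qquad
\Omega_{\alpha\beta}=\vev{\theta_{[\alpha}\theta_{\beta]}} .
\ee

Label the weight vectors of the {\bf 16} as $\chi_\mu$, where
$\mu\in\{\pm1\}^4$ is a vertex of the four-dimensional cube. Then
$\Omega\chi_\mu\propto\sigma(\mu)\chi_\mu$ for a function $\sigma=\pm1$
with $\sigma(-\mu)=-\sigma(\mu)$. The $2^8$ such functions label the
basis states, and
$J^{2a-1,2a}=\frac18\sum_\mu\sigma(\mu)\mu_a$.

The solutions of (\ref{dip}) are invariant under the four commuting
rotations, so they are spanned by weight vectors. The spinor
$\ks\chi_\mu$ is a combination of $\chi_\mu$ and the four $\chi_{\mu'}$
at neighboring vertices. In
$\ks\Omega\ks\chi_\mu$, the coefficient of the neighbor in direction $a$
is a nonzero multiple of
\[
k_9\,(k_{2a-1}\pm ik_{2a})\,\big(\sigma(\mu')-\sigma(\mu)\big) .
\]
If all four differences vanish, then
$\ks\Omega\ks\chi_\mu\propto\ks\ks\chi_\mu=0$. Therefore $N$ is the
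number of vertices at which $\sigma$ agrees with all four neighbors.

Suppose $\sigma=1$ at $(1,1,1,1)$ and its neighbors. This fixes $\sigma$
at ten vertices and leaves eight possibilities. Up to permutations they
are ${\rm sign}(\mu_1+\mu_2+\mu_3)$ and
${\rm sign}(2\mu_1+\mu_2+\mu_3+\mu_4)$, which have four and two such
vertices respectively. Including permutations and sign changes, we obtain
the following table. The group labels are those of \cite{mtv}.
\begin{center}
\begin{tabular}{l|c|c|c}
states & $J$ eigenvalues, up to signs & number & $N$\\ \hline
bosons, group 5 & $(1,1,1,0)$ & 32 & 4\\
fermions, group 1 & $(\frac32,\frac12,\frac12,\frac12)$ & 64 & 2\\
bosons, groups 1--4 & at most two nonzero & 96 & 0\\
fermions, group 2 & $(\frac12,\frac12,\frac12,\frac12)$ & 64 & 0
\end{tabular}
\end{center}
By section 3, these are the numbers of Killing spinors of exact
solutions. In particular, the bound $N\le4$ is sharp. The states with
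D2-brane dipole moment and no spin, singled out in \cite{mtv}, preserve
no supersymmetry.

\subsection{An explicit solution with four supersymmetries}

The 32 states with $N=4$ are rotations of the state with
$J^{12}=J^{34}=J^{56}=1$. Write $\mathbb R^9=\mathbb C^3\times\mathbb R^3$
with coordinates $z^m=x^{2m-1}+ix^{2m}$ and $y^a$. The Killing spinors of
this state are the four $SU(3)$ singlets. These are also the
supersymmetries of M5-branes on a holomorphic four-cycle in
$\mathbb C^3$ \cite{cekt}, which suggests the following construction.

Let $\cK(z,\bar z,y;q)$ solve
\be
\label{MA}
\Delta_y\cK+4Z=4,\qquad Z=\det\cK_{m\bar n},\qquad
\cK_{m\bar n}=\partial_m\partial_{\bar n}\cK ,
\ee
with the expansion
\[
\cK=|z|^2+qf+q^2\,\frac{f^2}{r^2}
\left(\frac{7|z|^2}{2r^2}-\frac{21}{16}\right)+\cdots .
\]
For $\varphi=\cK-|z|^2$, equation (\ref{MA}) is
$\Delta\varphi=-4(\sigma_2+\sigma_3)$, where $\sigma_j$ are the
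elementary symmetric functions of $\varphi_{m\bar n}$. The argument of
section \ref{nonlin} applies to $\partial_i\partial_j\varphi$, with $q$
in place of $\lambda$. It determines all terms and proves convergence at
large $r$.

Let primes now denote derivatives with respect to $q$, and set
$q=1/m_0^2$ after differentiating. We write $d_6$ and $d_y$ for the
exterior derivatives on the two factors, $\star$ for the flat Hodge
operator on $\mathbb R^3$, $d^c=i(\bar\partial-\partial)$ and
$\varpi=\frac14d_6d^c\cK$. The solution is
\be
\label{explicit}
\begin{aligned}
ds^2&=Z^{-1/3}\Big[-du\,dv+\frac1{m_0}\,du\,d^c\cK'
+(\cK'+q\cK'')\,du^2\\
&\hspace{22mm}+\cK_{m\bar n}\,dz^md\bar z^n\Big]+Z^{2/3}dy^ady^a,\\
F&=\partial_a\varpi\wedge\star dy^a+d^cZ\wedge\star1
-\frac1{2m_0}\,du\wedge d\star d_y\cK' .
\end{aligned}
\ee
The field equations and Killing spinors are checked in appendix B.
Without the terms containing primes, this is the geometry of \cite{cekt}.
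A pure momentum wave was added to that geometry in \cite{fay}, and
\cite{rw} treats momentum carried by flux on related backgrounds. In
(\ref{explicit}), the momentum, spin and three-form dipole are all
derivatives of the same potential.

It remains to compare the long range fields with (\ref{fields}). The
components $h_{uu}=f$ and $h_{ui}=(d^cf)_i/2m_0$ agree directly. In this
state, $\sum_i\vev{(J^{ij})^2}$ is $9/2$ for $j\le6$ and 3 for $j\ge7$.
Thus (\ref{fields}) gives $h_{uv}=\Delta_zf/24m_0^2$. The metric
(\ref{explicit}) gives $h_{uv}=q\Delta_zf/24$, which is the same.

Both linear fields satisfy (\ref{crit}) for the same four spinors. For
generic $k$, four independent contractions leave a one-dimensional space
of four-forms on $L_k$ and no forms of higher degree. So all moments
beyond the dipole agree. The dipoles could differ only by a term
$\Omega\propto\gamma^{789}$, and such a term violates (\ref{dip}). Hence
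(\ref{explicit}) carries the state.

\section{Static interactions between polarized D0-branes}

The existence of static spin-dependent forces between D0-branes was
emphasized in \cite{harvey}. The leading static potential is a multiple
of $(K^2)^2r^{-7}$, with $\theta$ replaced by $\theta_1-\theta_2$
\cite{bhp,psw}. On the null cone, $(K^2)^2$ is a nonzero multiple of the
product of the eight operators $\theta(\chi)$ for a basis of $L_k$. In a
product state, the Fourier transform of the potential therefore has
residue
\be
\vev{V}\;\propto\;\big(\omega^{(1)}\wedge\omega^{(2)}\big)_8\Big|_{L_k} .
\ee
This is the sum of the monopole--16-pole, dipole--octupole and
quadrupole--quadrupole interactions.

If the two states share a nonzero Killing spinor $\epsilon$, this top
form is annihilated by $\iota_{\ks\epsilon}$ and must vanish. A single
common Killing spinor is thus enough for $\vev{V}=0$.

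It was expected in \cite{mtv} that equal polarizations would also be
enough. For two copies of a basis state, however,
$\omega\wedge\omega=\exp(2\omega_2)$, whose top component is
$16\,\omega_8$. By (\ref{top}),
\be
\vev{V}\;\propto\;\bar\zeta_{ij}\zeta_{lm}\,
\partial_i\partial_j\partial_l\partial_m\frac1{r^7} .
\ee
This is nonzero for all 96 bosonic states in groups 1--4, since each has
$\zeta\ne0$. For example, two D0-branes with $J^{12}=2$ have
$\vev{V}\propto(\partial_1^2+\partial_2^2)^2r^{-7}$.

\section{Discussion}

We have shown that the multipole moments of every D0-brane polarization
belong to an exact supergravity solution, and we have determined the
supersymmetry of that solution. A pure state preserves at most four
supersymmetries.

There is no conflict with the BPS property of the D0-brane. The unbroken
supercharge $\sla{p}\,\theta/\sqrt{m_0}$ annihilates a state of zero
momentum, which is completely delocalized. A field centered at a point
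involves nonzero momentum transfer $k$, on which the supercharge acts
through $\ks\theta$. Condition (\ref{crit}) states when this action drops
out of all the expectation values.

Our solutions are classical solutions of two-derivative supergravity with
prescribed moments. They do not describe the quantum fluctuations of the
moments of a single particle. They are best regarded as mean fields of
many coincident D0-branes in the same state, for which $f$ is multiplied
by the number of branes. We have constructed them only outside a finite
radius, and make no claim about horizons or singularities in the
interior. The bound on supersymmetry uses only the asymptotic region, so
it holds for any interior completion. For the states with $N=4$, the
question of the interior is reduced by symmetry to equation (\ref{MA}) in
the two variables $|z|$ and $|y|$.

\appendix

\section{Properties of spinors}

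\head{Functions on the null cone}
We use two standard facts. The first is that the coordinate ring of the
null cone in $\mathbb C^9$ has unique factorization. Suppose two nonzero
regular functions $X$ and $X'$ of equal degree, with values in $L_k$ or
in tensors on $V_k$, are everywhere linearly dependent. Then $X'=(p'/p)X$
with $p$ and $p'$ coprime polynomials of equal degree. The quotient
$X/p=X'/p'$ is regular outside a set of codimension two, and hence
everywhere. This is the division property used in section 4.

The second is the Borel--Weil theorem. Consider regular functions of
degree $e$ with values in the tensors on $V_k$ of $SO(7)$ highest weight
$(\mu_1,\mu_2,\mu_3)$. They form the $SO(9)$ representation
$(e,\mu_1,\mu_2,\mu_3)$ if $e\ge\mu_1$, and they vanish otherwise. In
particular, a symmetric tensor of degree less than two has no traceless
part. Functions with values in $L_k$ form the representation
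$(e-\frac12,\frac12,\frac12,\frac12)$ for $e\ge1$, and vanish for $e<1$.
Those of degree one are the functions $\ks\chi$.

\head{Four-forms with no quadrupole field}
Restriction to $L_k$ projects $\Lambda^4({\bf16})$ onto the space of
highest weight, equal to two, for the generator of the $(k,n)$ plane.
Under $SO(7)$ this space is ${\bf1}+{\bf7}+{\bf27}+{\bf35}$. It generates
the $SO(9)$ representations
\[
(2,0,0,0),\quad(2,1,0,0),\quad(2,2,0,0),\quad(2,1,1,1),
\]
of dimensions 44, 231, 495 and 924. The four-forms which vanish on every
$L_k$ make up the complement, of dimension $1820-1694=126$. This
complement is spanned by the $T_{ijkl}$, which are quartic in $\theta$
and form a {\bf126}.

The $T_{ijkl}$ are mutually orthogonal with respect to the trace. To find
their norm, note that $T_{1234}=\pm({\bf J}_L^2-{\bf J}_R^2)$, where
${\bf J}_{L,R}$ generate the two $SU(2)$ factors of $SO(4)$. These act on
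complementary sets of eight fermions. The 16 states of each set consist
of one triplet, four doublets and five singlets, so ${\bf J}^2$ has mean
$3/4$ and variance $15/32$. Therefore
$\frac1{256}{\rm Tr}\,T_{1234}^2=\frac{15}{16}$.

\head{The sum rule for real states}
Take the matrices $\Theta_\alpha=\sqrt2\,\theta_\alpha$ to be real and
symmetric. Complex conjugation then commutes with $SO(9)$, so on
fermionic states it agrees with conjugation of $\psi_i$ up to a phase.
For a real unit vector $\Psi$ of definite chirality, let
\[
n_p=\sum_{\alpha_1<\dots<\alpha_p}
(\Psi^T\Theta_{\alpha_1}\cdots\Theta_{\alpha_p}\Psi)^2 .
\]
Only $p=0,4,8,12,16$ contribute, with $n_0=n_{16}=1$ and $n_4=n_{12}$.

Expand $\Psi\Psi^T$ in the Clifford basis. The trace of its square gives
$2+2n_4+n_8=256$. The Fierz rearrangement of
$\sum_{\alpha\ne\beta}(\Psi^T\Theta_\alpha\Theta_\beta\Psi)^2=0$ gives
\[
0=\sum_p\big[(16-2p)^2-16\big]n_p=480+96n_4-16n_8 .
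\]
Hence $n_4=28$. If $\omega_4$ lies entirely in the {\bf126}, then
$n_4=\frac{16}{15}\sum\vev{T_{ijkl}}^2$. This proves (\ref{sumrule}).

\section{Supergravity conventions and the explicit solution}

We follow \cite{gp}, so that
\[
\cD_M=\nabla_M+\frac1{288}
\left(\Gamma_M{}^{NPQR}-8\delta_M^N\Gamma^{PQR}\right)F_{NPQR},\qquad
d{*F}+\tfrac12F\wedge F=0 .
\]
We use two published results.
\begin{itemize}
\item If (\ref{MA}) holds, then (\ref{explicit}) with the primed terms
omitted has four Killing spinors \cite{cekt}. They obey
$\Gamma^{12789}\varepsilon=\Gamma^{34789}\varepsilon
=\Gamma^{56789}\varepsilon=\varepsilon$ in an adapted frame. We orient
$\mathbb R^3$ so that they also obey $\Gamma^u\varepsilon=0$.
\item Given a Killing spinor whose Killing vector is null, the Bianchi
identity and the equation for $F$ imply all the Einstein equations except
one \cite{gp}. Here the exception is the $uu$ component.
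\end{itemize}

Put
\[
\phi=-\frac{\cK'}{2m_0},\qquad \cA=d^c\phi,\qquad
W=\cK'+q\cK'',\qquad \xi=d\star d_y\phi .
\]
The $(u,v)$ part of the metric is $-Z^{-1/3}du\,(dv+2\cA-Wdu)$, and the
added flux is $du\wedge\xi$. Let $\cL=\Delta_y+Z\,{\rm tr}\,d_6d^c$,
where traces and $\sigma_2$ now refer to eigenvalues relative to
$\varpi$. Differentiating (\ref{MA}) with respect to $q$ gives
\be
\label{var}
\cL\cK'=0,\qquad \cL\cK''=-\tfrac12Z\,\sigma_2(d_6d^c\cK') .
\ee
Writing $\alpha=d_6d^c\phi$ and using the first of these, we have
\[
d\cA=\alpha+dy^a\wedge d^c\partial_a\phi,\qquad
\xi=d_6\partial_a\phi\wedge\star dy^a-Z\,({\rm tr}\,\alpha)\star1 .
\]

\head{Killing spinors}
Use the frame $e^u=du$, $e^v=Z^{-1/3}(dv+2\cA-Wdu)$. All new terms in
$\cD_M\varepsilon$ vanish by $\Gamma^u\varepsilon=0$, except in the $u$
component. That component requires
\[
\big(Z^{-1/3}d\cA-\xi\big)\cdot\varepsilon=0 ,
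\]
where the dot is Clifford multiplication. The traceless part of $\alpha$
annihilates $SU(3)$ singlets. The trace part contributes
$({\rm tr}\,\alpha)(\Gamma^{12}+\Gamma^{789})\varepsilon=0$. The mixed
terms have a common factor $Z^{-1/2}$ and cancel in pairs such as
$(\Gamma^{72}-\Gamma^{189})\varepsilon=0$. All four Killing spinors
survive.

\head{Flux equations}
Equation (\ref{MA}) gives $\Delta_y\varpi+d_6d^cZ=0$, which is $dF=0$.
Each term of $F$ contains at least two $dy$'s, so $F\wedge F=0$.

For a $p$-form $\beta$ on $\mathbb C^3$ and a $p'$-form $\beta'$ on
$\mathbb R^3$, the transverse Hodge dual is
\[
*_9(\beta\wedge\beta')=(-1)^{pp'}Z^{(p-2p')/3}
*_6\beta\wedge\star\beta' ,
\]
where $*_6$ refers to $\varpi$. For a function $g$ and a $(1,1)$-form
$\beta$ we have $*_6d_6g=\frac12d^cg\wedge\varpi^2$ and
$*_6\beta=\frac12({\rm tr}\,\beta)\varpi^2-\beta\wedge\varpi$. With
$F_0=F-du\wedge\xi$, these identities give
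\[
Z^{-1/3}*_9F_0=-d\left(\frac{\varpi^2}{2Z}\right),\qquad
*_9\xi=-d\cA\wedge\frac{\varpi^2}{2Z} .
\]
Therefore
\[
*F=\pm\,d\left[du\wedge(dv+2\cA)\wedge\frac{\varpi^2}{4Z}\right] ,
\]
which is closed.

\head{The remaining Einstein equation}
The scalar Laplacian of the metric is $Z^{-2/3}\cL$ on functions
independent of $u$ and $v$. The $uu$ equation is then
\[
Z^{-1}\cL W=Z^{-2/3}|d\cA|^2-|\xi|^2 ,
\]
with norms taken in the nine-dimensional transverse metric. The mixed
components on the right cancel. What remains is
${\rm tr}\,\alpha^2-({\rm tr}\,\alpha)^2=-2\sigma_2(\alpha)$, so the
equation becomes
\[
\cL W=-\tfrac12\,qZ\,\sigma_2(d_6d^c\cK') .
\]
By (\ref{var}), this is satisfied by $W=\cK'+q\cK''$.

\end{document}
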